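\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{subsection}

\begin{document}

\title[Donkin's Conjecture and small Weyl modules]{Donkin's Tilting Module Conjecture and small Weyl modules}
\author{Claude}
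\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bendel, Nakano, Pillen and Sobaje that Donkin's Tilting Module Conjecture holds in types $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$ and $\mathrm{B}_2$ for all primes, and in type $\mathrm{G}_2$ for odd primes. An induction descending from the Steinberg weight shows that the conjecture holds whenever certain small Weyl modules are simple. This settles all but three cases, and those follow by counting dimensions. The same induction recovers the general bound $p\geq 2h-4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected algebraic group in characteristic $p>0$ with Coxeter number $h$. Donkin's Tilting Module Conjecture (TMC) \cite{Don} predicts that each projective indecomposable module for the Frobenius kernel $G_r$ is the restriction of an indecomposable tilting $G$-module (see Conjecture~\ref{C:TMC}). For $p\geq 2h-2$ this goes back to Jantzen \cite{J}, who improved a result of Ballard \cite{B}. Bendel, Nakano, Pillen and Sobaje showed that the conjecture is false in type $\mathrm{G}_2$ for $p=2$ \cite{BNPS0}. They then proved the following theorem \cite[Theorem 1.1.1]{BNPS1}, which we reprove here.

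\begin{theorem}\label{T:main}
Let $G$ be simple and simply connected, split over $\mathbb{F}_p$, with root system $\Phi$. The TMC is true for all $r\geq 1$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Phi=\mathrm{A}_n$ with $n\leq 3$, and $p$ arbitrary;
\item[(b)] $\Phi=\mathrm{B}_2$, and $p$ arbitrary;
\item[(c)] $\Phi=\mathrm{G}_2$, and $p\geq 3$.
\end{itemize}
\end{theorem}

The proof in \cite{BNPS1} combines several methods. The principal one constructs good $p$-filtrations of induced modules, and it needs the results of \cite{KN,BNPS} on tensoring simple modules with the Steinberg module. For $\mathrm{A}_3$ and $p=3$ it uses the Jantzen filtration and known $\Ext$-groups. For $\mathrm{G}_2$ and $p=7$ it uses Lusztig's character formula and the radical series of twelve baby Verma modules, computed from inverse Kazhdan--Lusztig polynomials. Building on that paper, the same authors later reached the general bound $p\geq 2h-4$ \cite{BNPS3}. This bound covers neither of the two cases just mentioned, and the recent survey \cite[Section 3.1]{BNPS4} describes the original proof.

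Our proof needs none of these ingredients. It rests on standard facts from \cite{rags}, listed in Section~\ref{S:facts}, and on the structure of a few Weyl modules of dimension at most $27$. It also gives the bound $p\geq 2h-4$ (Corollary~\ref{C:bound}).

\subsection{} The idea is as follows. To prove the TMC one wants, for each restricted weight $\s$, a tilting module $P_\s$ of the right highest weight and a surjection $P_\s\to L(\s)$ through which every map from a $G_1$-projective tilting module lifts. We construct the surjection onto the \emph{Weyl module} $\Delta(\s)$ first. At the Steinberg weight it is the identity map. To pass from $\s+\om$ to $\s$, with $\om$ fundamental, we tensor with $T(-w_0\om)$ and compose with a surjection
\[
\Delta(\s+\om)\otimes T(-w_0\om)\twoheadrightarrow\Delta(\s).
\]
Tensoring with a tilting module preserves the lifting property. So the only composition factors that ever have to be examined are those of the tensor products just displayed. Their highest weights are at most about $(p-1)\rho$, whereas those of $P_\s$ go up to $2(p-1)\rho$.

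The deduction of the TMC from a lifting property of this kind is due to Sobaje \cite{So}; see also \cite[Section 4]{BNPS1}. Our proof of Theorem~\ref{T:criterion} is a variant of his argument, and our use of the modules $\Hom_{G_1}(-,-)^{(-1)}$ follows \cite{KN,So}. The descent through Weyl modules (Proposition~\ref{P:descent}) is, to our knowledge, new. The dimension count used in the three remaining cases is a classical device. In type $\mathrm{A}_3$ we carry it out with Steinberg quotients, as in \cite{So2}. In type $\mathrm{G}_2$ we take from \cite[Section 7]{BNPS1} the idea of factoring the modules by means of the special isogeny.

\subsection{} Section~\ref{S:prelim} fixes notation and reduces the conjecture to $r=1$. Section~\ref{S:criteria} proves two criteria for the TMC, both valid in any rank. Parts (a), (b) and (c) of Theorem~\ref{T:main} are deduced from them in Sections~\ref{S:A}, \ref{S:B} and \ref{S:G}.

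\section{Tilting Modules and Frobenius Kernels}\label{S:prelim}

\subsection{Notation} We follow \cite{rags} and number the simple roots $\alpha_i$ and fundamental weights $\om_i$ as in Bourbaki. The ground field $k$ is algebraically closed, and all modules are rational and finite-dimensional. We write $X$, $X_+$ and $X_r$ for the sets of all, dominant and $p^r$-restricted weights. The simple, Weyl, induced and indecomposable tilting modules of highest weight $\la$ are $L(\la)$, $\Delta(\la)$, $\nabla(\la)$ and $T(\la)$, and $\chi(\la)$ is the Weyl character. Put $\St=L((p-1)\rho)$. The Frobenius twist of $M$ is $M^{(1)}$, and its contravariant dual is ${}^\tau M$. For $\la\in X_r$, let $Q_r(\la)$ and $\hQ_r(\la)$ be the projective covers of $L(\la)$ over $G_r$ and $G_rT$. Saying that $M$ \emph{has highest weight} $\la$ will mean that $\dim M_\la=1$ and all weights of $M$ are $\leq\la$.

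Each $\xi\in X_+$ is written as $\xi_0+p\xi_1$ with $\xi_0\in X_1$ and $\xi_1\in X_+$. Let $\alpha_0$ be the highest short root. For $x\in X$ and $\la\in X_1$ set
\[
x^*=-w_0x,\qquad \ell(x)=\langle x,\alpha_0^\vee\rangle,\qquad \hat\la=2(p-1)\rho+w_0\la .
\]
The function $\ell$ preserves order, and $\ell(\rho)=h-1$. Write $x\sim y$ if $x+\rho\in W(y+\rho)+pX$. Weights in the same dot orbit of the affine Weyl group $W_p$ are related by $\sim$, and $\hat\la\sim\la$.

\subsection{Standard facts}\label{S:facts} We use the following results from \cite{rags}.
\begin{itemize}
\item[(F1)] Tilting modules are closed under tensor products, duals and direct summands. A tilting module $M$ satisfies ${}^\tau M\cong M$, and if it has highest weight $\la$ then $T(\la)$ is a summand of $M$. There are no non-split extensions between tilting modules. (II.4.13, II.4.21, Chapter II.E.)
\item[(F2)] $\St\otimes\nabla(\nu)^{(1)}\cong\nabla((p-1)\rho+p\nu)$ for $\nu\in X_+$. Hence $\St\otimes U^{(1)}$ is tilting if $U$ is tilting. (II.3.19.)
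\item[(F3)] $T(\la)$ is projective over $G_1T$ if and only if $\la\in(p-1)\rho+X_+$. (II.E.8.)
\item[(F4)] The projective $G_1T$-modules are the direct sums of modules $\hQ_1(\s)\otimes p\nu$ with $\s\in X_1$ and $\nu\in X$. The module $\hQ_1(\s)$ has highest weight $\hat\s$ and restricts to $Q_1(\s)$, whose head and socle are both $L(\s)$. (II.11.3--11.6.)
\item[(F5)] The highest weights of the composition factors of an indecomposable $G$-module lie in one dot orbit of $W_p$, called its linkage class. If $\eta\in X_+$ and $\ell(\eta+\rho)\leq p$, then $\Delta(\eta)$ is simple. (II.6.17, II.5.6.)
\end{itemize}
A simple Weyl module is also an induced module. So a module is tilting if all of its composition factors are Weyl modules.

For a $G$-module $M$ and $\s\in X_1$, let $\hd_\s M$ and $\soc_\s M$ be the $L(\s)$-isotypic parts of the $G_1$-head and $G_1$-socle. They are $G$-modules, and they are exchanged by $\tau$-duality. By the dual of \cite[II.3.16]{rags},
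\[
\hd_\s M\cong L(\s)\otimes V_\s(M)^{(1)},\qquad\text{where } V_\s(M)^{(1)}=\Hom_{G_1}(M,L(\s))^*.
\]

Let $\cP$ be the class of tilting modules that are projective over $G_1T$. For $M\in\cP$, comparing heads gives
\begin{equation}\label{E:decomp}
M|_{G_1T}\cong\bigoplus_{\s\in X_1}\hQ_1(\s)\otimes V_\s(M)^{(1)}.
\end{equation}

\begin{lemma}\label{L:P}
Let $M\in\cP$ and $\s\in X_1$.
\begin{itemize}
\item[(a)] If $U$ is tilting, then $M\otimes U$ and $M\otimes U^{(1)}$ lie in $\cP$.
\item[(b)] If $M$ is indecomposable, it is a summand of $T(\hat\la)\otimes U^{(1)}$ for some $\la\in X_1$ and some tilting module $U$.
\item[(c)] If $\nu$ is a weight of $V_\s(M)$, then $\hat\s+p\nu$ is a weight of $M$.
\item[(d)] If $M$ has highest weight $\hat\s$, then $V_\s(M)\cong k$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $M$ is indecomposable in (a) as well as in (b). By (F3), $M=T((p-1)\rho+\xi)$ with $\xi\in X_+$. So $M$ is a summand of $\St\otimes T(\xi)$, and (a) follows from (F1) and (F2). For (b), choose $\la\in X_1$ with $\hat\la=(p-1)\rho+\xi_0$. By (a), $T(\hat\la)\otimes T(\xi_1)^{(1)}$ is tilting, and it has the same highest weight as $M$.

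Part (c) follows from \eqref{E:decomp}. In (d), $\hat\s$ is the highest weight of exactly one indecomposable summand in \eqref{E:decomp}, and this summand must be $\hQ_1(\s)$. Thus the zero weight space of $V_\s(M)$ has dimension one. By (c), all weights of $V_\s(M)$ are $\leq0$. As they form a $W$-stable set, they are all zero.
\end{proof}

\subsection{Donkin's Tilting Module Conjecture}

\begin{conj}\label{C:TMC}
If $r\geq1$ and $\la\in X_r$, then $T(2(p^r-1)\rho+w_0\la)$ restricts to $\hQ_r(\la)$ over $G_rT$.
\end{conj}

The following reduction is well known (cf. \cite{Don} and \cite[II.11.16, II.E.9]{rags}).

\begin{prop}\label{P:r=1}
The case $r=1$ of Conjecture~\ref{C:TMC} implies the general case.
\end{prop}

\begin{proof}
We use induction on $r$. Let $\la\in X_r$, so that $\la_1\in X_{r-1}$. Set $U=T(2(p^{r-1}-1)\rho+w_0\la_1)$ and $M=T(\hat\la_0)\otimes U^{(1)}$. Then $M$ is tilting by Lemma~\ref{L:P}(a), with highest weight $2(p^r-1)\rho+w_0\la$. For any $G_r$-module $N$,
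\[
\Hom_{G_r}(M,N)\cong\Hom_{G_r/G_1}\bigl(U^{(1)},\Hom_{G_1}(T(\hat\la_0),N)\bigr).
\]
By induction the right side is exact in $N$. For $N=L(\s_0)\otimes L(\s_1)^{(1)}$ with $\s\in X_r$, it is $k$ if $\s=\la$ and zero otherwise. So $M$ is $G_r$-projective, and its $G_r$-head is the $G$-module $L(\la)$. Hence $M$ is indecomposable and restricts to $\hQ_r(\la)$.
\end{proof}

From now on $r=1$.

\section{Two Criteria for the TMC}\label{S:criteria}

\subsection{Small Weyl modules} Let $\Omega$ consist of $0$ and the weights of the modules $T(\om_i)$. Consider the following condition on $G$ and $p$.

\medskip
\noindent\textbf{(H)} \emph{If $\mu\in X_1$, $x\in\Omega$ and $\xi\in X_+$ satisfy $\xi\leq\mu+x$ and $\xi\sim\mu+x$, then $\Delta(\xi_1)$ is simple.}
\medskip

Call a $G$-module $N$ \emph{$\cP$-acyclic} if $\Ext^1_G(M,N)=0$ for all $M\in\cP$. Such modules are closed under extensions. By Lemma~\ref{L:P}(a), they are also closed under tensoring with $U$ or $U^{(1)}$ for $U$ tilting.

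\begin{lemma}\label{L:simple}
Assume \textup{(H)}.
\begin{itemize}
\item[(a)] $V_\s(T(\hat\la))$ is tilting for all $\la,\s\in X_1$.
\item[(b)] If $\xi\in X_+$ and $\Delta(\xi_1)$ is simple, then $L(\xi)$ is $\cP$-acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $L(\nu)$ be a composition factor of $V_\s(T(\hat\la))$. Lemma~\ref{L:P}(c) gives $\hat\s+p\nu\leq\hat\la$, and applying $w_0$ turns this into $\la+p\nu^*\leq\s$. Also $L(\s+p\nu)$ is a composition factor of $T(\hat\la)$, so $\s\sim\hat\la\sim\la+p\nu^*$. Condition (H), with $\mu=\s$ and $x=0$, shows that $\Delta(\nu^*)$ is simple. Hence so is $\Delta(\nu)$, and (a) follows.

(b) Since $L(\xi)\cong L(\xi_0)\otimes T(\xi_1)^{(1)}$, it is enough to treat $L(\s)$ for $\s\in X_1$. By Lemma~\ref{L:P}(b) we may take $M=T(\hat\la)\otimes U^{(1)}$ with $U$ tilting. As $T(\hat\la)$ is $G_1$-projective, the Lyndon--Hochschild--Serre spectral sequence gives
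\[
\Ext^1_G(M,L(\s))\cong\Ext^1_G\bigl(U,V_\s(T(\hat\la))^*\bigr).
\]
This is zero by (a) and (F1).
\end{proof}

\subsection{Descending from the Steinberg weight} The next proposition is the main step of the paper.

\begin{prop}\label{P:descent}
Assume \textup{(H)}. For each $\s\in X_1$ there is a module $P_\s\in\cP$ with highest weight $\hat\s$ and a surjection $P_\s\to L(\s)$ with $\cP$-acyclic kernel.
\end{prop}

\begin{proof}
Let $\mu\in X_1$, and let $E$ be $k$ or some $T(\om_i)$. We claim that
\begin{equation}\label{E:claim}
\text{every $G$-submodule of $\Delta(\mu)\otimes E$ is $\cP$-acyclic.}
\end{equation}
Let $v_\mu$ be a highest weight vector of $\Delta(\mu)$, so that $v_\mu\otimes E$ generates $\Delta(\mu)\otimes E$. A composition series of $E$ for the positive Borel subgroup then gives a filtration of $\Delta(\mu)\otimes E$. Each non-zero section is generated by a maximal vector of weight $\mu+x$ with $x\in\Omega$, and so is a quotient of $\Delta(\mu+x)$. By (F5) and (H), every composition factor $L(\xi)$ has $\Delta(\xi_1)$ simple. The claim follows from Lemma~\ref{L:simple}(b).

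In particular the radical of $\Delta(\s)$ is $\cP$-acyclic. So it suffices to construct a surjection $P_\s\to\Delta(\s)$ with $\cP$-acyclic kernel $K_\s$. We do so by descending induction on $\ell(\s)$. For $\s=(p-1)\rho$, take the identity map of $\St$.

Otherwise there is a fundamental weight $\om$ with $\mu=\s+\om\in X_1$. Put $E=T(\om^*)$, and let $e\in E^*\cong T(\om)$ be a non-zero vector of weight $\om$. The maximal vector $e\otimes v_\s$ has weight $\mu$, so it defines a homomorphism $\Delta(\mu)\to E^*\otimes\Delta(\s)$. The adjoint map
\[
\psi:\Delta(\mu)\otimes E\longrightarrow\Delta(\s)
\]
sends $v_\mu\otimes u$ to $e(u)v_\s$, and is therefore surjective. Set $P_\s=P_\mu\otimes E$. This module lies in $\cP$ and has highest weight $\hat\mu+\om^*=\hat\s$. The kernel $K_\s$ of the composite $P_\mu\otimes E\to\Delta(\mu)\otimes E\to\Delta(\s)$ fits into an exact sequence
\[
0\to K_\mu\otimes E\to K_\s\to\ker\psi\to0 .
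\]
The left term is $\cP$-acyclic by induction, and the right term is $\cP$-acyclic by \eqref{E:claim}. Hence so is $K_\s$.
\end{proof}

\subsection{The first criterion}

\begin{theorem}\label{T:criterion}
Condition \textup{(H)} implies the TMC for $G$.
\end{theorem}

\begin{proof}
Let $\la\in X_1$ and $M=T(\hat\la)$. Suppose that $V=V_\s(M)$ is non-zero for some $\s\in X_1$. By \eqref{E:decomp} and Lemma~\ref{L:P}(d), it suffices to prove that $\s=\la$.

Since $V$ is tilting by Lemma~\ref{L:simple}(a), the module $P=P_\s\otimes V^{(1)}$ lies in $\cP$. Proposition~\ref{P:descent} gives a surjection
\[
q:P\longrightarrow L(\s)\otimes V^{(1)}=\hd_\s M
\]
with $\cP$-acyclic kernel. By Lemma~\ref{L:P}(d), $q$ identifies $\hd_\s P$ with $\hd_\s M$. The projection $\pi:M\to\hd_\s M$ lifts to a $G$-homomorphism $f:M\to P$ with $qf=\pi$. Thus $f$ induces an isomorphism on $\hd_\s$.

Next, $f$ is injective on $\soc_\s M$. To see this, let $M'$ be the summand indexed by $\s$ in \eqref{E:decomp}. Then $\pi|_{M'}$ is a $G_1$-projective cover, and $\soc_{G_1}M'=\soc_\s M$. As $P$ is $G_1$-projective, $q=\pi g$ for some $G_1$-map $g:P\to M'$. Now $\pi gf=\pi$, so $gf|_{M'}$ is an automorphism of $M'$, and $f|_{M'}$ is injective.

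Apply $\tau$-duality and identify ${}^\tau P$ with $P$ and ${}^\tau M$ with $M$. We obtain a $G$-homomorphism $f':P\to M$ that induces a surjection on $\hd_\s$. Hence $f'f$ induces a surjective endomorphism of $\hd_\s M\neq0$, and is not nilpotent. Since $M$ is indecomposable, $f'f$ is an automorphism. So $M$ is a summand of $P$.

It follows that $\hat\la\leq\hat\s+p\nu$ for some weight $\nu$ of $V$. Lemma~\ref{L:P}(c) gives the opposite inequality. Therefore $w_0(\la-\s)=p\nu$, which forces $\la=\s$ because both weights are restricted.
\end{proof}

\subsection{Large primes} Suppose that $G$ has rank at least two. Since $\sum_i\ell(\om_i)=h-1$, every $x\in\Omega$ has $\ell(x)\leq h-2$. For $\xi$ as in (H) we get $p\,\ell(\xi_1)\leq(p-1)(h-1)+h-2<p(h-1)$, that is,
\begin{equation}\label{E:level}
\ell(\xi_1)\leq h-2 .
\end{equation}
This recovers \cite[Theorem 1.2.1(a)]{BNPS3}.

\begin{cor}\label{C:bound}
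The TMC holds whenever $p\geq2h-4$.
\end{cor}

\begin{proof}
We check (H). In type $\mathrm{A}_1$ we have $\xi\leq p\om_1$, so $\xi_1\in\{0,\om_1\}$ and $\Delta(\xi_1)$ is simple. In higher rank, if $p\geq2h-3$, then \eqref{E:level} gives $\ell(\xi_1+\rho)\leq p$, and (F5) applies. Finally, $p=2h-4$ only occurs for $p=2$ in type $\mathrm{A}_2$. There \eqref{E:level} says that $\xi_1$ is zero or minuscule.
\end{proof}

\subsection{The second criterion} We will verify (H) in every case of Theorem~\ref{T:main} except $(\mathrm{A}_3,2)$, $(\mathrm{B}_2,2)$ and $(\mathrm{G}_2,3)$. For these three pairs $(\Phi,p)$ we count dimensions.

\begin{prop}\label{P:count}
Suppose that for each $\la\in X_1$ there is a tilting module $M_\la$ with highest weight $\hat\la$, and that
\[
\sum_{\la\in X_1}\dim L(\la)\cdot\dim M_\la\leq p^{\dim G}.
\]
Then the TMC holds for $G$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:P}(d), $\hQ_1(\la)$ is a $G_1T$-summand of $T(\hat\la)$, which is in turn a summand of $M_\la$. Decomposing the regular representation of $G_1$ gives $\sum_\la\dim L(\la)\cdot\dim Q_1(\la)=p^{\dim G}$. So the three modules have the same dimension for every $\la$.
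\end{proof}

We will also need an observation of Andersen (cf. \cite{And}).

\begin{lemma}\label{L:Kempf}
Let $L$ be a simple $G$-module whose weights $x$ satisfy $\langle x,\alpha_i^\vee\rangle\geq-p$ for all $i$. If $M\in\cP$, then $M\otimes L\in\cP$.
\end{lemma}

\begin{proof}
Since $M$ is a summand of $\St\otimes U$ with $U$ tilting, it suffices to show that $\St\otimes L\cong\ind_B^G((p-1)\rho\otimes L)$ is tilting. Each weight $(p-1)\rho+x$ is dominant or pairs to $-1$ with a simple coroot, so $R^1\ind_B^G$ vanishes on it \cite[II.4.5, II.5.4]{rags}. Hence $\St\otimes L$ has a good filtration. Being $\tau$-self-dual, it is tilting.
\end{proof}

The dimensions of the small simple modules quoted below are classical and are tabulated in \cite{L}.

\section{Type $\mathrm{A}_n$, $n\leq3$}\label{S:A}

\subsection{} Corollary~\ref{C:bound} covers $\mathrm{A}_1$ and $\mathrm{A}_2$ for all $p$, and $\mathrm{A}_3$ for $p\geq5$.

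\subsection{Type $\mathrm{A}_3$, $p=3$} We check (H). By \eqref{E:level}, $\ell(\xi_1)\leq2$. The Weyl modules of highest weights $0$, $\om_i$, $2\om_1$, $2\om_3$ and $\om_1+\om_3$ are simple for $p=3$. By the diagram symmetry, it remains to exclude $\xi_1=2\om_2$ and $\xi_1=\om_1+\om_2$.

Let $c_i(y)\in\mathbb{Q}$ be the coefficient of $\alpha_i$ in a weight $y$. It is positive when $y$ is dominant and non-zero. We have $c_1(2\rho)=3$ and $c_2(2\rho)=4$. For $x\in\Omega$ we have $c_2(x)\leq1$, and $c_1(x)\leq\frac34$ with equality only for $x=\om_1$.

If $\xi_1=2\om_2$, then $c_2(\xi)\geq6>c_2(\mu+x)$, contrary to $\xi\leq\mu+x$. If $\xi_1=\om_1+\om_2$, then $c_1(\xi)\geq\frac{15}4$, which forces $\xi_0=0$, $\mu=2\rho$ and $x=\om_1$. The relation $\xi\sim\mu+x$ then says that $\rho\in W\om_1+3X$. This is false, since each element of $W\om_1$ is orthogonal to some simple coroot.

\subsection{Type $\mathrm{A}_3$, $p=2$} We apply Proposition~\ref{P:count}. Write weights as $4$-tuples of integers modulo $(1,1,1,1)$, and let $m_y$ be the monomial symmetric function in four variables attached to a partition $y$. The minuscule tilting modules $L(\om_1)$, $L(\om_2)$, $L(\om_3)$ have characters $m_1$, $m_{11}$, $m_{111}$.

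By Brauer's formula $\ch\St\cdot m_y=\sum_{z\in Wy}\chi(\rho+z)$, and all the weights $\rho+z$ are linked to $\rho+y$. If $y$ and $y'$ have the same size, then $\rho+y$ and $\rho+y'$ are linked only when $y$ and $y'$ have equally many odd entries. Now
\begin{align*}
m_1m_{11}&=m_{21}+3m_{111}, & m_{11}m_{111}&=m_{221}+3m_{2111},\\
m_1m_{111}&=m_{211}+4m_{1111}, & m_{21}m_{111}&=m_{321}+2m_{2211}+3m_{3111}.
\end{align*}
In each product, the last term has a different number of odd entries from the other terms.

Start with $\St$, and repeatedly tensor with some $L(\om_i)$ and project to the linkage class of the highest weight. By the identities above, we obtain tilting modules $M_\la$ with highest weight $\hat\la=2\rho-\la^*$ and the following characters.
\[
\begin{array}{|c|c|c|c|}
\hline
\la & \ch M_\la/\ch\St & \dim M_\la/64 & \dim L(\la)\\
\hline
\rho & 1 & 1 & 64\\
\om_1+\om_2,\ \ \om_2+\om_3 & m_1,\ \ m_{111} & 4 & 20\\
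\om_1+\om_3 & m_{11} & 6 & 14\\
\om_1,\ \ \om_3 & m_{21},\ \ m_{221} & 12 & 4\\
\om_2 & m_{211} & 12 & 6\\
0 & m_{321}+2m_{2211} & 36 & 1\\
\hline
\end{array}
\]
The sum in Proposition~\ref{P:count} is $64\,(64+160+84+96+72+36)=2^{15}$, as required. This proves Theorem~\ref{T:main}(a).

\section{Type $\mathrm{B}_2$}\label{S:B}

\subsection{Type $\mathrm{B}_2$, $p\geq3$} By \eqref{E:level}, $\xi_1$ is one of $0$, $\om_2$, $\om_1$, $2\om_2$. The corresponding Weyl modules are the trivial, spin, natural and adjoint modules, which are simple for odd $p$. So (H) holds.

\subsection{Type $\mathrm{B}_2$, $p=2$} The modules $L(0)$, $L(\om_1)$, $L(\om_2)$ and $L(\rho)=\St$ have dimensions $1$, $4$, $4$ and $16$. Put $M_\la=\St\otimes L(\rho-\la)$, which has highest weight $\hat\la$. It is tilting by (F1) if $\la\in\{0,\rho\}$, and by Lemma~\ref{L:Kempf} otherwise. Each of the four terms in Proposition~\ref{P:count} equals $2^8$, so their sum is $2^{10}=2^{\dim G}$. This proves Theorem~\ref{T:main}(b).

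\section{Type $\mathrm{G}_2$}\label{S:G}

\subsection{} Write $(a,b)=a\om_1+b\om_2$, and set
\[
\|(a,b)\|^2=a^2+3ab+3b^2 .
\]
This integral quadratic form is $W$-invariant. Hence $x\sim y$ implies $\|x+\rho\|^2\equiv\|y+\rho\|^2 \pmod p$. We have $\ell(a,b)=2a+3b$, and the dominant weights $\eta$ with $\ell(\eta)\leq5$ are as follows.
\begin{equation}\label{E:G2}
\begin{array}{|c|ccccc|}
\hline
\eta & (0,0) & (1,0) & (0,1) & (2,0) & (1,1)\\
\hline
\ell(\eta) & 0 & 2 & 3 & 4 & 5\\
\|\eta+\rho\|^2 & 7 & 13 & 19 & 21 & 28\\
\hline
\end{array}
\end{equation}

\subsection{Type $\mathrm{G}_2$, $p\geq5$} We check (H). By \eqref{E:level}, $\xi_1$ is one of the first four weights in \eqref{E:G2}. The numbers $7,13,19,21$ are distinct modulo $p$, except that $7\equiv21$ when $p=7$. By (F5), $\Delta(\xi_1)$ is therefore simple unless $p=7$ and $\xi_1=(2,0)$. We show that this case does not arise.

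Suppose that it does, and write $\mu=6\rho-\delta$ with $\delta\in X_+$. Here $\Omega=\Phi\cup\{0\}$, and $\xi\leq\mu+x$ gives
\[
\ell(\xi_0)+\ell(\delta)\leq\ell(x)+2\leq5 .
\]
So $\xi_0$ and $\delta$ both occur in \eqref{E:G2}. For each $\delta$, we list the $x\in\Omega$ with $\ell(x)\geq\ell(\delta)-2$.
\[
\begin{array}{|c|l|l|}
\hline
\delta & x & \|x-\delta\|^2\\
\hline
(0,0) & 0,\ \text{short roots},\ \text{long roots} & 0,1,3\\
(1,0) & (0,1),(3,-1),(1,0),(2,-1),(-1,1),\pm(3,-2),0 & 1,1,0,1,1,4,1\\
(0,1) & (0,1),(3,-1),(1,0),(2,-1),(-1,1) & 0,3,1,4,1\\
(2,0) & (0,1),(3,-1),(1,0) & 1,1,1\\
(1,1) & (0,1),(3,-1) & 1,4\\
\hline
\end{array}
\]
The relation $\xi\sim\mu+x$ says that $\xi_0+\rho\in W(x-\delta)+7X$. Since $\xi_0+\rho\notin7X$, we have $x\neq\delta$. The table then gives $\|\xi_0+\rho\|^2\equiv1$, $3$ or $4\pmod7$. But the values in the last row of \eqref{E:G2} are congruent to $0$, $5$ or $6$. This contradiction establishes (H).

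\subsection{Type $\mathrm{G}_2$, $p=3$} There is a special isogeny $\varphi:G\to G$ that acts on weights by $\om_1\mapsto\om_2$ and $\om_2\mapsto3\om_1$, and preserves their order \cite[Section 11]{St}. Let $N^\varphi$ denote the pullback of a module $N$ along $\varphi$.

The Weyl modules $E=\Delta(1,0)$ and $S=\Delta(2,0)$ are simple, of dimensions $7$ and $27$. So they are tilting, and $S$ is a summand of $E\otimes E$. For $0\leq a,b\leq2$, the module $L(a,b)$ is a composition factor of $L(a,0)\otimes L(b,0)^\varphi$. Thus
\[
\dim L(a,b)\leq d_ad_b,\qquad\text{where }(d_0,d_1,d_2)=(1,7,27).
\]
Since $\dim\St=27^2$, we also get $\St\cong S\otimes S^\varphi$.

Weyl's character formula gives
\begin{align*}
\ch(S\otimes E)&=\chi(3,0)+\chi(1,1)+\chi(0,1)+\chi(1,0)+\chi(2,0),\\
\ch\Sym^2S&=\chi(4,0)+\chi(0,2)+\chi(1,1)+\chi(0,0)+2\chi(2,0).
\end{align*}
The value of $\|\eta+\rho\|^2$ modulo $3$ is $0$ for $\eta=(2,0)$ and $1$ for the other weights that appear. Let $R_1$ and $R_0$ be the summands of $S\otimes E$ and $\Sym^2S$ complementary to the linkage class of $(2,0)$, and put $R_2=S$. Then $R_a$ has highest weight $(4-a,0)$, and
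\[
\dim R_0=378-54=324,\qquad\dim R_1=189-27=162,\qquad\dim R_2=27 .
\]
As $p$ is odd, $\Sym^2S$ is a summand of $S\otimes S$. So each $R_a$ is a summand of $S\otimes E^{\otimes(2-a)}$.

For $\la=(a,b)\in X_1$, put $M_\la=R_a\otimes R_b^\varphi$. This module has highest weight $(4-a,4-b)=\hat\la$, and it is a summand of
\[
\St\otimes E^{\otimes(2-a)}\otimes(E^\varphi)^{\otimes(2-b)}.
\]
The module $E^\varphi$ is simple and its non-zero weights are the long roots, so Lemma~\ref{L:Kempf} applies to it. Hence $M_\la$ is tilting. Finally,
\[
\sum_{\la\in X_1}\dim L(\la)\cdot\dim M_\la\leq(324+7\cdot162+27\cdot27)^2=3^{14}=3^{\dim G}.
\]
Proposition~\ref{P:count} gives the TMC. This completes the proof of Theorem~\ref{T:main}.

\end{document}
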